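\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\spec}{spec}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fb}{\mathfrak{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Representation Theorems via Bounded Factorizations]
{Representation Theorems for Indefinite Quadratic Forms via Bounded Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Short proofs are given of the two representation theorems for indefinite
quadratic forms and of the form-domain stability criteria, in the full
generality in which they were stated by Grubi\v{s}i\'c, Kostrykin, Makarov,
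and Veseli\'c. The main step compares two factorizations of the inverse of
the associated operator. One cancellation shows that either inclusion between
the two form domains forces both the domains and the forms to coincide. The
remaining criteria reduce to a single norm inequality.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This note is concerned with symmetric sesquilinear forms
\begin{equation}\label{form}
\fb[x,y]=\langle A^{1/2}x,HA^{1/2}y\rangle,\qquad
x,y\in\Dom[\fb]=\Dom(A^{1/2}),
\end{equation}
in a complex Hilbert space $\fH$. Both $A$ and $H$ are self-adjoint, $A$ is
uniformly positive, and $H$ is bounded and boundedly invertible. Such a form
may be unbounded from above and from below.

Our purpose is to simplify the proofs of the main results of Grubi\v{s}i\'c,
Kostrykin, Makarov, and Veseli\'c \cite[Theorems 2.3, 2.10, and 3.2]{GKMV}.
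They appear below as Theorems \ref{thm:1}, \ref{thm:2}, and \ref{thm:3} and
can be summarized as follows.

\medskip
{\it
\begin{itemize}
\item[(i)] Exactly one self-adjoint operator $B$ is associated with $\fb$.
Its domain is a core for $A^{1/2}$, and it inherits a spectral gap around
zero from $H$.

\smallskip
\item[(ii)] Under the form-domain stability condition
\begin{equation}\label{stab}
\Dom(|B|^{1/2})=\Dom(A^{1/2})
\end{equation}
one has $\fb[x,y]=\langle |B|^{1/2}x,\sign(B)|B|^{1/2}y\rangle$ throughout
$\Dom[\fb]$.

\smallskip
\item[(iii)] Each of six further conditions is equivalent to \eqref{stab}.
Among them are the two inclusions contained in \eqref{stab} and the
invariance of $\Dom(A^{1/2})$ under $\sign(B)$.
\end{itemize}
}
\medskip

Assertions (i) and (ii) have their origin in the semibounded theory
\cite[Section VI.2]{Kato}. The indefinite versions go back to McIntosh
\cite{Mc1}, \cite{Mc2}, as does the invariance criterion in (iii); for (i)
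see also Nenciu \cite{Nenciu}. A Krein space treatment was given by Fleige,
Hassi, and de Snoo \cite{FHS}. Schmitz \cite{Schmitz} carried the results of
\cite{GKMV} over to certain forms without a spectral gap, and Corso
\cite{Corso} extended (ii) and (iii) to non-symmetric forms.

Two lines of work are closest to ours. First, the argument of
\cite[Section 4]{Corso}, specialized to symmetric forms, is the shortest
earlier proof of the whole of (iii) known to us. It treats
$|B|^{1/2}A^{-1/2}$, $A^{1/2}|B|^{-1/2}$, and $A^{1/2}\sign(B)A^{-1/2}$ as
closed, densely defined, possibly unbounded operators, and studies the
products of the first two with their adjoints. Assertion (ii) then requires
a proof of its own. Second, Fleige, Hassi, de Snoo, and Winkler
\cite[Lemma 2.4 and Proposition 2.5]{FHSW} showed that the domains of two
closed forms with the same associated operator cannot be properly nested (we
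rely on the account of this result in \cite{Fleige}). Fleige
\cite[Lemma 2.6]{Fleige} added that nested forms are equal, using
approximation in the Krein space topology.

The proofs given here rest on the identity between bounded operators
\begin{equation}\label{two}
A^{-1/2}H^{-1}A^{-1/2}=B^{-1}=|B|^{-1/2}\sign(B)|B|^{-1/2}.
\end{equation}
Its first half is the construction of $B$ in \cite[Lemma 2.2]{GKMV}, which
we keep and reprove. The simplifications are the following.

In (i), existence and uniqueness are the two directions of one equivalence.
The spectral gap follows from a one-sided bound for $\lambda B^{-1}$, without
the shifted forms and the resolvent identity of \cite{GKMV}.

The main gain is in (ii) and (iii). If one of the domains in \eqref{stab}
contains the other, the outer factors in \eqref{two} can be cancelled. The
resulting identity gives \eqref{stab}, and its inverse is assertion (ii).
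The other four conditions in (iii) all express one inequality, and the
Cauchy--Schwarz inequality leads from it back to an inclusion of domains.
We need no Krein spaces, no approximation in form norms, and no adjoints of
unbounded products. Unlike \cite{GKMV}, we also do not use the second
representation theorem for positive forms. Beyond elementary properties of
self-adjoint operators, the only tools are the spectral theorem and the
closed graph theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representation Theorems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{hypothesis}\label{hyp}
The operators $A$ and $H$ are self-adjoint in $\fH$, and
\begin{itemize}
\item[(i)] $\alpha:=\min\spec(A)>0$;
\item[(ii)] $H$ is bounded and $0\notin\spec(H)$.
\end{itemize}
By $(h_-,h_+)$ we denote the component of $\mathbb{R}\setminus\spec(H)$
that contains $0$. One of its endpoints may be infinite.
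\end{hypothesis}

Throughout we write
\begin{equation*}
R:=A^{-1/2}\qquad\text{and}\qquad S:=RH^{-1}R.
\end{equation*}
Both operators are bounded, self-adjoint, and injective, and
$\Ran R=\Dom(A^{1/2})$ is dense in $\fH$. Products of operators are taken on
their natural domains unless a domain is specified.

\subsection{The First Representation Theorem}

\begin{theorem}\label{thm:1}
Under Hypothesis \ref{hyp}, let $\fb$ be the form \eqref{form}. Then
$B:=A^{1/2}HA^{1/2}$ is self-adjoint, and it is the only self-adjoint
operator for which $\Dom(B)\subset\Dom[\fb]$ and
\begin{equation}\label{first}
\fb[x,y]=\langle x,By\rangle,\qquad x\in\Dom[\fb],\quad y\in\Dom(B).
\end{equation}
Its domain is a core for $A^{1/2}$, and its resolvent set contains
$(\alpha h_-,\alpha h_+)$.
\end{theorem}

\begin{proof}
Inverting the three factors of $S$ gives $B=S^{-1}$. As the inverse of an
injective self-adjoint operator, $B$ is self-adjoint.

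Let $y\in\Dom[\fb]$ and $f\in\fH$. The substitution $x=Rz$, $z\in\fH$,
shows that
\begin{equation*}
\fb[x,y]=\langle x,f\rangle\ \text{ for all }x\in\Dom[\fb]
\iff HA^{1/2}y=Rf \iff y=Sf.
\end{equation*}
From right to left this is \eqref{first}. From left to right it says that any
operator $B'$ with $\Dom(B')\subset\Dom[\fb]$ satisfying \eqref{first} is a
restriction of $B$. If $B'$ is self-adjoint, it therefore equals $B$.

The set $A^{1/2}\Dom(B)=H^{-1}\Ran R$ is dense in $\fH$. Since $A^{1/2}$ has
a bounded inverse, this means that $\Dom(B)$ is a core for $A^{1/2}$.

Finally, let $\lambda=\alpha\mu$ with $\mu\in(h_-,h_+)$. Then $\mu/t<1$ for
every $t$ in the compact set $\spec(H)$, so $\mu H^{-1}\le\theta I$ for some
$\theta\in[0,1)$. Hence
\begin{equation*}
\lambda S=\alpha R(\mu H^{-1})R\le\theta\alpha A^{-1}\le\theta I.
\end{equation*}
Thus $I-\lambda S$ is boundedly invertible, and so is
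$B-\lambda I=(I-\lambda S)B$.
\end{proof}

\subsection{The Second Representation Theorem}

We first compare two forms that lead to the same operator $S$.

\begin{lemma}\label{lem:cancel}
Let the pairs $(A_j,H_j)$, $j=1,2$, satisfy Hypothesis \ref{hyp}, let $\fb_j$
be the corresponding forms \eqref{form}, and put $R_j=A_j^{-1/2}$. If
\begin{equation}\label{same}
R_1H_1^{-1}R_1=R_2H_2^{-1}R_2
\end{equation}
and $\Dom[\fb_1]\subset\Dom[\fb_2]$, then $\Dom[\fb_1]=\Dom[\fb_2]$ and
$\fb_1=\fb_2$.
\end{lemma}

\begin{proof}
The operator $T:=A_2^{1/2}R_1$ is injective, closed, and defined on all of
$\fH$. By the closed graph theorem it is bounded. We have $R_1=R_2T$ and,
taking adjoints, $R_1=T^*R_2$. Hence \eqref{same} reads
$R_2TH_1^{-1}T^*R_2=R_2H_2^{-1}R_2$. Since $R_2$ is injective and has dense
range, it can be cancelled on both sides:
\begin{equation}\label{key}
TH_1^{-1}T^*=H_2^{-1}.
\end{equation}
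The right-hand side is surjective, so $T$ is surjective. Therefore
$\Ran R_1=\Ran(R_2T)=\Ran R_2$, which is the equality of the domains.

Now $T$ is bijective, and inverting \eqref{key} gives $H_1=T^*H_2T$. Since
$TA_1^{1/2}=A_2^{1/2}$, for all $x,y$ in the common domain we obtain
\begin{equation*}
\fb_1[x,y]=\langle TA_1^{1/2}x,H_2TA_1^{1/2}y\rangle=\fb_2[x,y].\qedhere
\end{equation*}
\end{proof}

For the boundedly invertible operator $B$ of Theorem \ref{thm:1} put
\begin{equation*}
Q:=|B|^{-1/2}\qquad\text{and}\qquad J:=\sign(B).
\end{equation*}
By the spectral theorem these are commuting bounded self-adjoint operators
with $\Ran Q=\Dom(|B|^{1/2})$ and
\begin{equation}\label{calc}
J^2=I,\qquad QJQ=S,\qquad |B|S=J,\qquad Q^2=|B|^{-1}=SJ.
\end{equation}

\begin{theorem}\label{thm:2}
In the setting of Theorem \ref{thm:1}, suppose that one of the sets
$\Dom(A^{1/2})$ and $\Dom(|B|^{1/2})$ contains the other. Then they are
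equal, and
\begin{equation*}
\fb[x,y]=\langle |B|^{1/2}x,\sign(B)|B|^{1/2}y\rangle,\qquad x,y\in\Dom[\fb].
\end{equation*}
\end{theorem}

\begin{proof}
The pairs $(A,H)$ and $(|B|,J)$ satisfy Hypothesis \ref{hyp}, and
$RH^{-1}R=QJ^{-1}Q$ by \eqref{calc}. Apply Lemma \ref{lem:cancel}, taking
first the pair with the smaller form domain.
\end{proof}

\begin{remark}
The statement of Lemma \ref{lem:cancel} is contained in
\cite[Lemma 2.6]{Fleige}. Comparing factorizations such as \eqref{same} is
also a familiar idea in the uniqueness theory of Bogn\'ar--Kr\'amli
factorizations and of embedded Krein spaces; see \cite{Dritschel} and
\cite{CL}. Our point is that the single identity \eqref{key} yields both the
equality of the domains and the Second Representation Theorem.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Form-domain Stability Criteria}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

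We shall use a special case of the range inclusion lemma of Douglas
\cite{Douglas}. Its proof is included for completeness.

\begin{lemma}\label{lem:range}
Under Hypothesis \ref{hyp}, the following properties of a bounded operator
$C$ on $\fH$ are equivalent:
\begin{itemize}
\item[(a)] $\Ran C\subset\Dom(A^{1/2})$;
\item[(b)] $A^{1/2}C$ is everywhere defined and bounded;
\item[(c)] $\|C^*z\|\le c\|Rz\|$ for some $c\ge0$ and all $z\in\fH$.
\end{itemize}
\end{lemma}

\begin{proof}
The closed graph theorem gives (a)$\Rightarrow$(b). If (b) holds, then $C=RW$
with the bounded operator $W=A^{1/2}C$, and $C^*=W^*R$ gives (c). If (c)
holds, the map $Rz\mapsto C^*z$ extends to a bounded operator $V$ on $\fH$.
Then $C^*=VR$, and $C=RV^*$ gives (a).
\end{proof}

As in \cite{GKMV}, consider the symmetric operators
\begin{align*}
X&:=A^{-1/2}|B|A^{-1/2}, & \Dom(X)&=A^{1/2}\Dom(B),\\
Y&:=A^{1/2}|B|^{-1}A^{1/2}, & \Dom(Y)&=\Dom(A^{1/2}).
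\end{align*}

\begin{theorem}\label{thm:3}
In the setting of Theorem \ref{thm:1}, each of the conditions below implies
all the others:
\begin{itemize}
\item[(i)] $\Dom(|B|^{1/2})=\Dom(A^{1/2})$;
\item[(ii)] $\Dom(A^{1/2})\subset\Dom(|B|^{1/2})$;
\item[(ii$'$)] $\Dom(|B|^{1/2})\subset\Dom(A^{1/2})$;
\item[(iii)] $X$ is bounded on its domain;
\item[(iii$'$)] $Y$ is bounded on its domain;
\item[(iv)] $K:=A^{1/2}\sign(B)A^{-1/2}$ is everywhere defined and bounded,
and $K^2=I$;
\item[(v)] $\sign(B)\Dom(A^{1/2})\subset\Dom(A^{1/2})$.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (i), (ii), and (ii$'$) are equivalent by Theorem \ref{thm:2}.

Each of the other four conditions says that, for some $c\ge0$,
\begin{equation}\label{ineq}
\|RJz\|\le c\|Rz\|\qquad\text{for all }z\in\fH.
\end{equation}
For (iv) and (v) this is Lemma \ref{lem:range} with $C=JR$; the relation
$K^2=I$ follows from $J^2=I$ once $K$ is everywhere defined. For (iii) and
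(iii$'$), note that $\Dom(X)=\Ran(H^{-1}R)$ and $\Dom(Y)=\Ran R$, and that
\eqref{calc} gives
\begin{equation}\label{XY}
X(H^{-1}Rz)=R|B|Sz=RJz,\qquad Y(Rz)=A^{1/2}SJz=H^{-1}RJz.
\end{equation}
Since $H$ and $H^{-1}$ are bounded, the factors $H^{-1}$ affect only the
constant in \eqref{ineq}.

It remains to link the two groups. Condition (i) implies (v) because
$JQ=QJ$. Conversely, \eqref{calc} and \eqref{ineq} yield
\begin{equation*}
\|Qz\|^2=\langle z,SJz\rangle=\langle Rz,H^{-1}RJz\rangle
\le c\,\|H^{-1}\|\,\|Rz\|^2,\qquad z\in\fH,
\end{equation*}
and Lemma \ref{lem:range} with $C=Q$ gives (ii$'$).
\end{proof}

\begin{remark}
The formulas \eqref{XY} are a parametrized version of the relations
$Kx=H^{-1}Xx=YHx$, $x\in\Dom(X)$, used in \cite{GKMV} and, in greater
generality, in \cite{Corso}. In this version the domain of a possibly
unbounded $K$ never has to be examined.
\end{remark}

\subsection{A sufficient criterion}

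The semibounded case was not used above, and it is now a consequence. In
\cite[Lemma 3.6]{GKMV} it is obtained from the Birman--Schwinger principle.

\begin{lemma}
If the operator $B$ of Theorem \ref{thm:1} is semibounded, in particular if
$H$ is positive, then \eqref{stab} holds.
\end{lemma}

\begin{proof}
One of the operators $\frac12(I\pm J)$ is a spectral projection of $B$ for a
bounded set. Its range lies in $\Dom(B)\subset\Dom(A^{1/2})$, so condition
(v) of Theorem \ref{thm:3} is satisfied.
\end{proof}

\end{document}
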